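# Exact summation of the long-time expansion for the derivative nonlinear Schrödinger equation with step-like initial value

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the derivative nonlinear Schrödinger equation of Gerdjikov–Ivanov type with an initial step between two plane waves. In the genus 3 region, Wen, Chen and Xu gave two terms of the long-time asymptotics with error $O(t^{-1}\ln t)$. We construct the expansion to all orders and show that truncation after a number of terms proportional to $t$ leaves an error $O(e^{-ct})$. We then prove that the expansion is Borel summable. Its sum is the solution, up to an explicit, exponentially small contribution from at most two poles. If the two plane waves have equal or opposite phases, there is no remainder at all. We also correct the leading term: a negative real stationary point contributes at order one.

## 1. Introduction and Main Result

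We consider the Cauchy problem

$$iq_t+q_{xx}-iq^2\bar q_x+\tfrac12|q|^4q=0,\tag{1.1}$$

$$q(x,0)=\begin{cases}A_1e^{i\phi_1}e^{-2iB_1x},&x<0,\\ A_2e^{i\phi_2}e^{-2iB_2x},&x>0,\end{cases}\tag{1.2}$$

where $A_j>0$ and $D_j^2:=A_j^2B_j+A_j^4/4>0$. Equation (1.1) is the Gerdjikov–Ivanov form of the derivative nonlinear Schrödinger (DNLS) equation. As in [1], "the solution" is the one given by inverse scattering. It is constructed in Proposition 2.2.

Long-time asymptotics for such problems come from the Deift–Zhou method for Riemann–Hilbert (RH) problems [2] and the $g$-function mechanism [3]. Xu, Fan and Chen [4] treated (1.1) when one background vanishes. For the focusing NLS equation, Boutet de Monvel, Lenells and Shepelsky described the asymptotic scenarios of a two-sided step [5], and obtained two terms with error $O(t^{-1}\ln t)$ in a genus 3 sector [6]. Wen, Chen and Xu [1] stated the corresponding formula for (1.1)–(1.2) in the symmetric shock case $D_1=D_2=D$, $B_2=-B_1=B>0$.

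On a zero background, higher-order expansions for NLS with algebraic remainders are known [8, 9, 10]. For Painlevé equations, whose Stokes data do not depend on the spectral parameter, series with theta-function coefficients appear in [11], and Borel summation is applied to monodromy problems in [12, 13]. We know of no earlier exponentially accurate or exactly summed expansion for (1.1)–(1.2) or for its NLS analogue.

Our approach is to separate two roles of the time. We keep $t$ in the oscillating phases and in the logarithmic phase at the real stationary point, and replace it everywhere else by a complex parameter $\tau$. The resulting RH problem is solvable in a sector of opening greater than $\pi$, where its solution is determined by its expansion. We borrow frames of recessive solutions from linear ODE theory [15], the normalization by an entire matrix from [17], and the arguments of Ramis–Sibuya and Watson from summability theory [16].

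We write $f^*(\lambda)=\overline{f(\bar\lambda)}$ (entrywise for matrices), $[u,u']=\det(u,u')$, $\sigma_+=\begin{pmatrix}0&1\\0&0\end{pmatrix}$ and $\sigma_-=\sigma_+^T$. Put

$$a_j=A_je^{i\phi_j},\quad E_j=B_j+iD_j\in\mathbb C^+,\quad c_j=B_j+\tfrac12A_j^2=|E_j|,\quad \xi=x/t,\quad \theta=2\lambda^2+\xi\lambda .$$

We also need the real polynomial, of degree at most two,

$$R=R_0R_0^*+\lambda\,(\operatorname{Im}a_1\bar a_2)^2,\qquad R_0=a_1(\lambda-c_2)-a_2(\lambda-c_1).\tag{1.3}$$

The *genus 3 region* is the set of $\xi$ for which the $g$-function has the level set used in [1, 6]; it is described in Section 2.4. As in those papers, membership in this region is a hypothesis. The level set contains an infinite curve $\Sigma_0$ that crosses $\mathbb R$ at the stationary point $\mu$. We assume

$$\lambda R(\lambda)\neq0\quad\text{for }\lambda\in\Sigma_0 .\tag{1.4}$$

Thus at most three points must stay off $\Sigma_0$, and solitons are otherwise allowed. For the symmetric shock with $\phi_1-\phi_2\in\pi\mathbb Z$, condition (1.4) reads $\mu\notin\{0,\sqrt{B^2+D^2}\}$.

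**Theorem 1.1.** *Let $\xi$ lie in the genus 3 region and satisfy (1.4). There are $c>0$ and coefficients $q_n(t)$, $n\ge0$, with the following properties. Each $q_n$ is a polynomial in $\ln t$ of degree at most $2n$ with bounded oscillating coefficients. For $n\geq1$ it is given by the residue recursion (4.10).*

**(a)** *As $t\to\infty$, for every fixed $L\ge1$,*

$$q(x,t)=\sum_{n<L}\frac{q_n(t)}{t^{n/2}}+O\big(t^{-L/2}\ln^{2L}t\big).$$

*Moreover,*

$$q(x,t)=\sum_{n<\lfloor ct\rfloor}\frac{q_n(t)}{t^{n/2}}+O(e^{-ct}).\tag{1.5}$$

**(b)** *For all but finitely many $\omega\in(-\frac\pi2,\frac\pi2)$ and all $t\ge t_0(\omega)$, the series*

$$\mathcal B(s;t)=\sum_{n\ge0}\frac{q_n(t)\,s^{n/2}}{\Gamma(1+n/2)}$$

*converges for $|s|<c$ and continues analytically along $\arg s=\omega$, and*

$$q(x,t)=t\int_0^{e^{i\omega}\infty}e^{-ts}\,\mathcal B(s;t)\,ds+q_Z(x,t).\tag{1.6}$$

*If $R$ has no non-real zero, in particular if $\phi_1-\phi_2\in\pi\mathbb Z$, then no direction is excluded and $q_Z=0$. If $R$ has non-real zeros $\lambda_0,\bar\lambda_0$, then $q_Z$ is given by (3.4). It is either zero or $O(e^{-2t|\operatorname{Im}g(\lambda_0)|})$ with $\operatorname{Im}g(\lambda_0)\ne0$.*

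**(c)** *Let $q^\Theta$ be the genus 3 theta quotient (4.4). Let $\nu,\nu_0,\zeta,b$ be as in (2.6)–(2.7) and $H$ as in (4.1). Put $b_t=b\,t^{-i\nu_0}$ and $\chi=(H^{-1}H')_{21}$, where a prime means $\partial_\lambda$. In the next two formulas everything is evaluated at $\lambda=\mu$. If $\mu>0$, then*

$$q_0=q^\Theta,\qquad q_1=\frac2{\zeta'}\Big(b_tH_{11}^2+\frac{\nu}{b_t}H_{12}^2\Big),\qquad q_2=\frac{4\nu\nu'H_{11}H_{12}}{\zeta'^2}\,\ln t+O(1).\tag{1.7}$$

*If $\mu<0$, then $q_n=0$ for odd $n$, $q=q_0+O(t^{-1}\ln^2t)$, and*

$$q_0=q^\Theta+\frac{2b_tH_{11}^2}{\zeta'+ib_t\chi}.\tag{1.8}$$

*The modulus of the last term lies between two positive constants for all $t$.*

For $\mu>0$, (1.7) identifies the $t^{-1}\ln t$ term that [1] leaves in the error.

For $\mu<0$, the stationary point contributes at order one, and not at order $t^{-1/2}$ as stated in [1]. The reason is that $e^{-2\pi\nu(\mu)}$ has the sign of $\mu$. For $B_1<\mu<B_2$ this number is the quantity written $1+\lambda|\varrho|^2$ in [1]. Hence $\operatorname{Im}\nu(\mu)=\frac12$ when $\mu<0$, a borderline value which in another setting is excluded in [7]. In the symmetric shock, $\lambda\mapsto-\lambda$ sends $(\xi,\mu)$ to $(-\xi,-\mu)$, so the two cases occur in pairs. The extra wave is analogous to the trigonometric shocks found by Kamchatnov [14] in the Whitham theory of DNLS.

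## 2. Preliminaries

### 2.1. Jost solutions

Conjugate the spectral problem of [1] by $k^{-\sigma_3/2}$ and put $\lambda=k^2$. It becomes

$$\Psi_x=\begin{pmatrix}-i\lambda+\frac i2|q|^2&q\\-\lambda\bar q&i\lambda-\frac i2|q|^2\end{pmatrix}\Psi .\tag{2.1}$$

At $t=0$, the solution equal to $I$ at $x=0$ is $e^{-iB_jx\sigma_3}e^{xU_j}$ on the $j$-th half-line, where

$$U_j=\begin{pmatrix}-i(\lambda-c_j)&a_j\\-\lambda\bar a_j&i(\lambda-c_j)\end{pmatrix}.$$

This matrix has eigenvalues $\pm iX_j$ and eigenvectors $(1,\eta_j^\pm)^T$, with

$$X_j^2=(\lambda-c_j)^2+\lambda A_j^2=(\lambda-E_j)(\lambda-\bar E_j),\qquad \eta_j^\pm=i(\lambda-c_j\pm X_j)/a_j .$$

Near infinity take $X_j\sim\lambda$. Up to scalar factors, the four Jost solutions have the following values at $x=t=0$:

$$u_1=\binom{1/\eta_2^+}{1},\quad u_2=\binom1{\eta_1^-},\quad u_3=\binom{1/\eta_1^+}{1},\quad u_4=\binom1{\eta_2^-}.$$

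### 2.2. Scattering data

The scattering data are the Wronskians $W_{jk}=[u_j,u_k]$. At infinity, $W_{41},W_{21},W_{23},W_{43}$ are $1+O(1/\lambda)$, while $W_{42}=O(1)$ and $W_{31}=O(1/\lambda)$.

The numbers $\eta_j^\pm$ are the roots of $a_j\eta^2-2i(\lambda-c_j)\eta+\lambda\bar a_j$, so they vanish only at $\lambda=0$. The resultant of these two quadratics gives

$$\prod_{\pm,\pm}(\eta_1^\pm-\eta_2^\pm)=-\frac{4\lambda R(\lambda)}{a_1^2a_2^2}.\tag{2.2}$$

Hence eigenvectors of $U_1$ and $U_2$ can be parallel only at zeros of $\lambda R$.

Let $S=\begin{pmatrix}0&1\\-\lambda&0\end{pmatrix}$. From $\eta_j^+(\eta_j^-)^*=-\lambda$ we get $Su_1^*=u_4$ and $Su_3^*=u_2$, and also

$$W_{43}=W_{21}^*,\qquad W_{21}W_{43}-W_{23}W_{41}=W_{42}W_{31}=-W_{42}W_{42}^*/\lambda .\tag{2.3}$$

Call a matrix function $F$ *symmetric* if $SF^*=FS$. For a row $n=(n_1,n_2)$ define

$$n^\sharp=n^*S=(-\lambda n_2^*,\,n_1^*),\qquad \Delta[n]=\det\binom{n}{n^\sharp}=n_1n_1^*+\lambda n_2n_2^* .$$

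If $F$ is symmetric and $\det F=1$, then

$$(nF)^\sharp=n^\sharp F,\qquad\Delta[nF]=\Delta[n].\tag{2.4}$$

### 2.3. The basic Riemann–Hilbert problem

Up to a diagonal factor $I+O(1/\lambda)$, the matrix $\tilde m$ of [1] is $\Phi\cdot(u_2/W_{21},u_1)e^{it\theta\sigma_3}$ in $\mathbb C^+$, where $\Phi$ is a fundamental solution of the Lax pair. The jump and pole conditions express that $\Phi$ is entire in $\lambda$. After lenses are opened near infinity, the problem takes the following form.

**RH problem 2.1.** For $t>0$, find an entire $2\times2$ matrix $\Phi(\lambda)$ such that
$$\Phi\cdot(u_j,u_k)\,e^{it\theta\sigma_3}\to I\qquad(\lambda\to\infty)$$
in the closed quarter planes centred on $\arg\lambda=0,\frac\pi2,\pi,\frac{3\pi}2$, with $(j,k)=(4,1),(2,1),(2,3),(4,3)$ respectively.

**Proposition 2.2.** *RH problem 2.1 has a unique solution. The function*

$$q(x,t)=2i\lim_{\lambda\to e^{i\pi/4}\infty}\lambda\,(\Phi u_1)_1\,e^{-it\theta}$$

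*is a smooth solution of (1.1) for $t>0$. It is locally bounded up to $t=0$, and it tends to (1.2) as $t\downarrow0$ for every $x\neq0$.*

*Proof.* Put $m=\Phi$ in a large disc $|\lambda|<r_0$, and $m=\Phi\cdot(u_j,u_k)W_{jk}^{-1/2}e^{it\theta\sigma_3}$ in the rest of each quarter plane. The jumps of $m$ are analytic, have determinant 1 and satisfy the cyclic condition at the junctions. On the four diagonal rays they are triangular. Their off-diagonal entries have Gaussian decay, and their diagonal entries are $1+O(1/\lambda)$ and independent of $x,t$. A diagonal factor $I+O(\lambda^{-1}\ln\lambda)$, given by a scalar Cauchy integral, reduces the latter to 1. The resulting problem is Fredholm of index zero [18].

A row solution $n=O(1/\lambda)$ comes from an entire row $\mathbf f$. By (2.4), the entire function $\Delta[\mathbf f]$ is $O(1/\lambda)$, so it vanishes. For $\lambda>0$ it equals $|\mathbf f_1|^2+\lambda|\mathbf f_2|^2$, hence $\mathbf f=0$. Therefore $\Phi$ exists, is unique, and is smooth in $(x,t)$.

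Liouville's theorem gives the AKNS Lax pair in the usual way:
$$\Phi_x=(-i\lambda\sigma_3+q\sigma_++r\sigma_-)\Phi,\qquad iq_t+q_{xx}-2q^2r=0 .$$
Let $\Phi_1,\Phi_2$ be the rows of $\Phi$. Comparing limits at infinity and using uniqueness, we find $\Phi_1^\sharp=\Phi_2-\frac i2\bar q\,\Phi_1$. Thus
$$\Phi_{1x}=(-i\lambda+\tfrac i2|q|^2)\Phi_1+q\Phi_1^\sharp .$$
Applying $\sharp$ shows that the matrix $\Psi$ with rows $\Phi_1,\Phi_1^\sharp$ solves (2.1). Comparison with $\Phi_{2x}=r\Phi_1+i\lambda\Phi_2$ gives $r=\frac i2\bar q_x-\frac14|q|^2\bar q$, which proves (1.1).

For the initial value we return to the $k$-plane. Let $\hat m_t=k^{\sigma_3/2}\Psi\hat Fk^{-\sigma_3/2}$. Here $\hat F=I$ for $|\lambda|<r_0$, and outside this disc
$$\hat F=(u_2/W_{21},u_1)e^{it\theta\sigma_3}\ \text{ in }\mathbb C^+,\qquad \hat F=(u_4,u_3/W_{43})e^{it\theta\sigma_3}\ \text{ in }\mathbb C^- .$$
The identity $W_{41}u_2=W_{21}u_4+W_{42}u_1$ and its analogues give $\hat m_t=I+O(1/k)$. The same holds for $\hat m_0$, built from the explicit solution of Section 2.1, and $2i\lim k(\hat m_0)_{12}=q(x,0)$.

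The jump $\hat J_t$ has diagonal entries $1+O(k^{-2})$ and off-diagonal entries $C_\pm k^{-1}e^{\mp2it\theta}+O(k^{-3})$. So the jump of $\hat m_t\hat m_0^{-1}$ equals $I+\hat J_t-\hat J_0+O(k^{-2})$, and it tends to $I$ in $L^2\cap L^\infty$ as $t\downarrow0$. Small-norm theory and dominated convergence give, locally uniformly in $x$,
$$q(x,t)-q(x,0)=\mathrm{const}\int_{\lambda\in\mathbb R,\ |\lambda|>r_0}e^{-2i\lambda x}\big(e^{-4i\lambda^2t}-1\big)\frac{d\lambda}\lambda+o(1).$$
Up to $O(t)$, this integral is a Fresnel tail with argument proportional to $|x|/\sqrt t$. It is bounded, and it tends to zero for $x\ne0$. ∎

### 2.4. The $g$-function

We say that $\xi$ lies in the genus 3 region if there are $\mu\in\mathbb R$, points $\alpha,\beta\in\mathbb C^+$ with $E_1,E_2,\alpha,\beta$ distinct, a tree $\Sigma=\bar\Sigma$ and a function $g$ as follows.

- The tree consists of $\mathbb R$, a curve $\Sigma_0$ and four *bands* $\gamma_0,\dots,\gamma_3$. The curve $\Sigma_0$ goes to infinity in both directions, meets $\mathbb R$ only at $\mu$, and passes through $\alpha$ and $\beta$ in either order. One band joins $\alpha$ to $E_1$ on the left of $\Sigma_0$, and one joins $\beta$ to $E_2$ on the right. The other two are their conjugates.
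- The function $g$ is holomorphic off the bounded edges, and
$$g=\theta+O(1/\lambda),\qquad g'=\frac{4(\lambda-\mu)(\lambda-\alpha)(\lambda-\bar\alpha)(\lambda-\beta)(\lambda-\bar\beta)}{w}.$$
Here $w^2=\prod_{e\in\{E_1,E_2,\alpha,\beta\}}(\lambda-e)(\lambda-\bar e)$, and $w\sim\lambda^4$ is cut along the bands.
- $\operatorname{Im}g$ has zero boundary values on $\Sigma$ and no zeros elsewhere.

This is the configuration of [1, 6], with the cuts moved onto the level set. We have $g^*=g$. On each band $g_++g_-$ is a real constant, and on every other edge $g_+-g_-$ is a real constant.

The complement of $\Sigma$ consists of four simply connected domains $\Omega_1,\dots,\Omega_4$, numbered like the quadrants. *In formulas on these domains, upper signs refer to $\Omega_1,\Omega_3$ and lower signs to $\Omega_2,\Omega_4$.* Let $\mathcal V=\{\mu,\alpha,\beta,\bar\alpha,\bar\beta\}$. In a corner of $\Omega_j$ at $v\in\mathcal V$, the symbol $g(v)$ denotes the real limit of $g$ from that corner.

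**Lemma 2.3.** *The function $\pm g$ maps $\Omega_j$ conformally onto $\mathbb C^+$.*

*Proof.* Compose $\pm\operatorname{Im}g$ with a conformal map $\mathbb C^+\to\Omega_j$ that fixes infinity. The result is a positive harmonic function vanishing on $\mathbb R$, hence a multiple of $\operatorname{Im}z$. ∎

Continue $u_j$ from infinity to all of $\Omega_j$, which contains no branch point. Then $X_2>0$ in $u_1,u_4$ on $(\mu,\infty)$, and $X_1<0$ in $u_2,u_3$ on $(-\infty,\mu)$. Since $X_j^2-(\lambda-c_j)^2=\lambda A_j^2$ and $c_j>0$, on these two edges we have

$$W_{23}=\frac{2X_1}{\lambda-c_1+X_1}>0,\qquad W_{41}=\frac{2X_2}{\lambda-c_2+X_2},\qquad \operatorname{sgn}W_{41}=\operatorname{sgn}\lambda .\tag{2.5}$$

The vectors $u_j$ are finite on $\partial\Omega_j$, except that $u_1$ and $W_{41}$ have a simple pole at $0$ when $\mu<0$.

Near $\mu$, continue each $u_j$ from its own corner and define

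$$\nu_0=-\frac1{2\pi}\ln\Big(\operatorname{sgn}(\mu)\,\frac{W_{23}W_{41}}{W_{21}W_{43}}\Big),\qquad \nu=\begin{cases}\nu_0,&\mu>0,\\ \nu_0+\frac i2,&\mu<0.\end{cases}\tag{2.6}$$

By (1.4), (2.2), (2.3) and (2.5), the function $\nu_0$ is holomorphic and can be taken real on $\mathbb R$. In both cases $e^{-2\pi\nu}=W_{23}W_{41}/(W_{21}W_{43})$. Since $g''(\mu)>0$, we may define a conformal coordinate $\zeta$ with $\zeta'(\mu)>0$, and a function $b$, by

$$g-g(\mu)=\frac{\zeta^2}4,\qquad b=\frac{\sqrt{2\pi}\,e^{i\pi/4-\pi\nu/2}}{\Gamma(-i\nu)}\,\frac{W_{21}}{W_{41}W_{42}}.\tag{2.7}$$

**Lemma 2.4.** *The function $b$ is holomorphic and nonzero near $\mu$. If $\mu<0$, then $|b(\mu)|^2=1/(|\mu|\,W_{41}(\mu)^2)$.*

*Proof.* By (2.3), on the real axis $1-e^{-2\pi\nu}=-|W_{42}|^2/(\lambda|W_{21}|^2)$. This is nonzero, so $\Gamma(-i\nu)$ is finite. If $\mu<0$, then $|\Gamma(\frac12-i\nu_0)|^2=\pi/\cosh\pi\nu_0$. The first factor of $b$ therefore has squared modulus $1+e^{-2\pi\nu_0}=1-e^{-2\pi\nu}$, and the formula follows. ∎

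## 3. Deformation of the Jump Contour

Let $|\omega|<\pi/2$. From each corner at each $v\in\mathcal V$ draw the *ray*

$$\pm2i\big(g-g(v)\big)=-se^{i\omega},\qquad s>0 .$$

By Lemma 2.3 the rays are disjoint, stay in their domains $\Omega_j$, and go to infinity. We fix $\omega$ so that no ray meets a zero of $R$. This excludes finitely many values, and none if $R$ has no non-real zero.

The rays divide $\Omega_j$ into *cells*. Each cell rests on one edge, or on both sides of one band. In a cell, let $\tilde u$ be the continuation across this edge of the vector attached to its other side. Define

$$F=\Big(\frac{\tilde u}{[\tilde u,u_j]},\,u_j\Big)\ \ (j=1,3),\qquad F=\Big(u_j,\,\frac{\tilde u}{[u_j,\tilde u]}\Big)\ \ (j=2,4).$$

Then $\det F=1$, and $F$ is symmetric near the edges. We list the jumps and poles of $Fe^{itg\sigma_3}$.

On an edge the jump is

$$J=e^{-itg_-\sigma_3}F_-^{-1}F_+e^{itg_+\sigma_3}.\tag{3.1}$$

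If the edge is not a band, it separates $\Omega_j$ with $j$ even from $\Omega_k$ with $k$ odd. Then $F|_{\Omega_k}=F|_{\Omega_j}W_{jk}^{-\sigma_3}$, so $J$ is diagonal. On a band in $\partial\Omega_j$ the matrix $J$ is off-diagonal, with $J_{12}=[u_{j+},u_{j-}]^{\pm1}e^{-it(g_++g_-)}$.

The two frames next to a ray share the column $u_j$. So the jump on a ray is

$$I+\rho(\lambda)\,e^{\pm2itg}\sigma_\mp ,\tag{3.2}$$

where $\rho$ is algebraic, independent of $t$, and holomorphic along the ray.

Over a band or a real edge, $u_j$ and $\tilde u$ are the two eigenvectors of the same matrix, so $F$ has no pole in the cell. Over an edge of $\Sigma_0$, (2.2) shows that $F$ can have only simple poles, at non-real zeros of $R$. Let $Z$ be the set of these poles; it has at most two points. At $\lambda_k\in Z$ there is a constant $C_k$ such that

$$Fe^{itg\sigma_3}\Big(I-\frac{\sigma^{(k)}}{\lambda-\lambda_k}\Big)\ \text{ is holomorphic},\qquad\sigma^{(k)}=C_ke^{\pm2itg(\lambda_k)}\sigma_\mp .\tag{3.3}$$

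We now introduce the second time. For $\tau$ on the Riemann surface of the logarithm, put

$$h_v=tg(v)+\tau\big(g-g(v)\big)\quad(v\neq\mu),\qquad h_\mu=tg(\mu)+\tau\big(g-g(\mu)\big)+\frac{\nu_0(\lambda)}2\ln\frac t\tau .$$

By (2.2), $\nu_0$ continues along the four rays from $\mu$, and it is $O(\ln(2+|\lambda|))$ there. At $\tau=t$ every $h_v$ equals $tg$.

**RH problem 3.1.** Find $M(\lambda;\tau)$, holomorphic off $\Sigma$ and the rays, such that:

- $M\to I$ at infinity, and $M$ is bounded near $\mathcal V$.
- $M$ has the jump $J$ on the edges, and the jump $I+\rho\,e^{\pm2ih_v}\sigma_\mp$ on the rays from $v$.
- Near $E\in\{E_1,E_2,\bar E_1,\bar E_2\}$, the column in the position of $u_j$ is bounded and the other is $O(|\lambda-E|^{-1/2})$.
- If $\mu<0$, then $M|_{\Omega_4}$ and $M|_{\Omega_1}W_{41}^{\sigma_3}$ are bounded near $0$.

The last two conditions are satisfied by $F$ itself. A solution is unique, since its determinant and the quotient of two solutions have only removable singularities. Near $v$, the jumps of $M$ are exactly those of $Fe^{ih_v\sigma_3}$. We put

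$$Q(\tau)=2i\lim_{\lambda\to\infty}\lambda M_{12}(\lambda;\tau).$$

Poles are restored by the following standard Darboux transformation.

**Lemma 3.2.** *Let $Y$ be holomorphic with determinant 1 near distinct points $\lambda_k$. Let $\sigma^{(k)}=\mathbf c_k\mathbf r_k$ (a column times a row), with $\mathbf r_k\mathbf c_k=0$. Put*

$$\mathbf x_k(\lambda)=Y(\lambda)\mathbf c_k,\qquad \mathbf y_k=\mathbf r_kY(\lambda_k)^{-1},\qquad K_{lk}=\lim_{\lambda\to\lambda_k}\frac{\mathbf y_l\,\mathbf x_k(\lambda)}{\lambda-\lambda_l}.$$

*Suppose that $I-K$ is invertible, and define*

$$(\hat{\mathbf x}_1,\hat{\mathbf x}_2,\dots)=\big(\mathbf x_1(\lambda_1),\mathbf x_2(\lambda_2),\dots\big)(I-K)^{-1},\qquad \mathcal D=I+\sum_k\frac{\hat{\mathbf x}_k\mathbf y_k}{\lambda-\lambda_k}.$$

*Then $\mathcal DY\big(I-\sigma^{(k)}/(\lambda-\lambda_k)\big)$ is holomorphic at $\lambda_k$, and $\det\mathcal D=1$.*

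*Proof.* The residue of $\mathcal DY$ at $\lambda_k$ is $\hat{\mathbf x}_k\mathbf r_k$. The column $\mathcal DY\mathbf c_k$ is holomorphic there, with value $\mathbf x_k(\lambda_k)+\sum_l\hat{\mathbf x}_lK_{lk}=\hat{\mathbf x}_k$. So the poles cancel. It follows that $\det\mathcal D$ is entire, and it tends to 1. ∎

**Lemma 3.3.** *Suppose that RH problem 3.1 is solvable at $\tau=t$. Suppose also that Lemma 3.2 applies to $Y=M(\cdot\,;t)$ with the data (3.3), giving a matrix $\mathcal D_Z$. Then*

$$q(x,t)=Q(t)+q_Z,\qquad q_Z=2i\sum_{\lambda_k\in Z}(\hat{\mathbf x}_k\mathbf y_k)_{12}.\tag{3.4}$$

*Proof.* Put $\Phi=\mathcal D_ZMe^{-itg\sigma_3}F^{-1}$. It has no jumps. It is bounded near $\mathcal V$, $Z$ and $0$, and it is $O(|\lambda-E|^{-1/2})$ near the tips of the bands. Hence it is entire.

In the cells on the unbounded edges, $F$ is the frame of RH problem 2.1 up to a diagonal factor $I+O(1/\lambda)$. In the rest of each quarter plane the two frames differ, in addition, by factors (3.2). These tend to $I$ at a Gaussian rate there. Since $g=\theta+O(1/\lambda)$, the matrix $\Phi$ solves RH problem 2.1, and (3.4) follows. ∎

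## 4. The Long-Time Asymptotics

Below, $C$ and $c$ denote positive constants independent of $t$, $\tau$ and the truncation order.

### 4.1. The model problem

Near $\mu$ put

$$\Lambda=\frac1{W_{41}},\ \ \frac{W_{21}}{W_{41}},\ \ \frac1{W_{43}},\ \ 1\quad\text{in }\Omega_1,\ \Omega_2,\ \Omega_3,\ \Omega_4,\qquad \mathcal L_\mu=\big(\zeta^{i\nu}\Lambda e^{itg(\mu)}\big)^{\sigma_3},$$

with $|\arg\zeta|<\pi$. By (2.6), $\mathcal L_\mu$ has the jump $J$ on all four edges at $\mu$.

**RH problem 4.1.** Find $N$, holomorphic off $\Sigma$, such that:

- $N_+=N_-J$ on the edges, and $N\to I$ at infinity.
- $N$ satisfies the last two conditions of RH problem 3.1.
- $N=O(|\lambda-v|^{-1/4})$ at $v\in\mathcal V\setminus\{\mu\}$.
- The following matrix is holomorphic at $\mu$:
$$H=N\mathcal L_\mu^{-1}.\tag{4.1}$$

We solve this problem explicitly. Let $f=\ln J_{11}$ on the edges that are not bands, and $f=2\pi ip_k-\ln J_{12}$ on $\gamma_k$, where $p_0=0$. The logarithms are continuous along each edge and vanish at infinity. If $\mu<0$, we continue $\ln W_{41}$ by passing above $0$. Determine $p=(p_1,p_2,p_3)$ from
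$$\int_\Sigma \frac{s^jf(s)}{w_+(s)}\,ds=0,\qquad j=0,1,2 .$$
This linear system is nonsingular, because its matrix consists of the periods of the holomorphic differentials around $\gamma_1,\gamma_2,\gamma_3$. Put

$$\delta(\lambda)=\exp\Big(\frac{w(\lambda)}{2\pi i}\int_\Sigma\frac{f(s)\,ds}{w_+(s)(s-\lambda)}\Big),\qquad \delta_\infty=\exp\Big(-\frac1{2\pi i}\int_\Sigma\frac{s^3f(s)}{w_+(s)}\,ds\Big).\tag{4.2}$$

Then $\delta\to\delta_\infty$ at infinity. On $\gamma_k$ we have $\delta_+\delta_-=e^{2\pi ip_k}/J_{12}$, and on the other edges $\delta_+=\delta_-J_{11}$. The endpoint estimates for Cauchy integrals give:

- $|\delta|\asymp1$ at $\alpha,\beta,\bar\alpha,\bar\beta$;
- $|\delta|\asymp|\lambda-E|^{\mp1/4}$ at the tips of the bands;
- if $\mu<0$, then $\delta|_{\Omega_4}$ and $W_{41}\delta|_{\Omega_1}$ form one nonvanishing holomorphic function near $0$.

Near $\mu$, the quotient $\delta/(\mathcal L_\mu)_{11}$ has no jumps, and both it and its inverse have at most power growth. So it is an integer power of $\lambda-\mu$ times a nonvanishing holomorphic function. We make this power zero by choosing the branch of $f$ on one bounded edge at $\mu$.

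Therefore $N=\delta_\infty^{-\sigma_3}N^0\delta^{\sigma_3}$ solves RH problem 4.1 if $N^0\to I$, $N^0$ has at most fourth-root singularities at the branch points, and its only jumps are

$$N^0_+=N^0_-\begin{pmatrix}0&e^{2\pi ip_k}\\-e^{-2\pi ip_k}&0\end{pmatrix}\quad\text{on }\gamma_k .$$

This problem is classical [19, Ch. I–II], [20]. Let $\gamma_k$ run from $e_k'$ to $e_k''$, and put
$$d=\prod_k\Big(\frac{\lambda-e_k''}{\lambda-e_k'}\Big)^{1/4},\qquad d(\infty)=1 .$$
On the genus 3 surface of $w$, take $a$-cycles around $\gamma_1,\gamma_2,\gamma_3$, and $b$-cycles running from $\gamma_0$ to $\gamma_k$ on the first sheet. Let $\varphi$ be the Abel map on that sheet, based at $e_0'$. Let $\Theta$ be the theta function with the nonsingular even characteristic of the partition $\{e_k'\}\cup\{e_k''\}$. If $\Theta(p)\ne0$, the solution is

$$N^0_{jl}=\frac12\begin{pmatrix}d+d^{-1}&-i(d-d^{-1})\\ i(d-d^{-1})&d+d^{-1}\end{pmatrix}_{jl}\frac{\Theta(0)\,\Theta(\varphi_{jl}+p)}{\Theta(p)\,\Theta(\varphi_{jl})},\tag{4.3}$$

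where $\varphi_{jl}=(-1)^j\varphi(\infty)-(-1)^l\varphi(\lambda)$. The zeros of $\Theta(\varphi_{jl})$ cancel by Fay's formula for the hyperelliptic Szegő kernel. If $\Theta(p)=0$, Riemann's vanishing theorem gives a nonzero row solution that is $O(1/\lambda)$. Formula (4.3) yields

$$q^\Theta:=2i\lim_{\lambda\to\infty}\lambda N_{12}=\frac{C_\Theta}{\delta_\infty^2}\,\frac{\Theta(p-2\varphi(\infty))}{\Theta(p)},\qquad C_\Theta=\lim_{\lambda\to\infty}\frac{\lambda(d-d^{-1})\,\Theta(0)}{\Theta(\varphi(\lambda)+\varphi(\infty))}.\tag{4.4}$$

**Lemma 4.2.** *For every $t$ we have $\Theta(p)\ne0$. The matrix $N$ is bounded uniformly in $t$ away from its singular points. If $\mu<0$, then also*

$$|H_{11}(\mu)|\ge c,\qquad |b(\mu)\chi(\mu)|\le(1-c)\,\zeta'(\mu).$$

*Proof.* Let $n$ be a row that has the jumps $J$ and satisfies the local conditions of RH problem 4.1, except possibly at $\mu$. By (2.4), $\Delta=\Delta[n]$ has no jumps. It is bounded at $0$ and has at most inverse square-root growth at the branch points. So it is holomorphic in $\mathbb C\setminus\{\mu\}$. In terms of the boundary values of $n$ from $\Omega_4$,

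$$\Delta=W_{41}^{-1}|n_1|^2+\lambda W_{41}|n_2|^2\quad\text{on }(\mu,\infty).$$

By (2.5), $\Delta\ge0$ for $\lambda>\max(\mu,0)$, and $\Delta\equiv0$ only if $n\equiv0$. Write $n=(k_1,k_2)\mathcal L_\mu$ near $\mu$. Then

$$\Delta=\frac{k_1k_1^*}{W_{41}}+\lambda W_{41}k_2k_2^*\ \ (\mu>0),\qquad \Delta=\frac{k_1k_1^*}{\zeta W_{41}}+\lambda\zeta W_{41}k_2k_2^*\ \ (\mu<0).\tag{4.5}$$

Suppose $\Theta(p)=0$. Then there is a nonzero $n=O(1/\lambda)$ with $k_1,k_2$ holomorphic. For it, $\Delta=\Delta_0/(\lambda-\mu)$ with a constant $\Delta_0$. By (4.5), $\Delta_0=0$ if $\mu>0$, and $\Delta_0\le0$ if $\mu<0$ because $W_{41}(\mu)<0$. This contradicts positivity.

Now let $\mu<0$. For the first row of $N$ we have $\Delta(\infty)=1$. If $H_{11}(\mu)=0$, then by (4.5) the function $\Delta$ is entire and vanishes at $\mu$, which is impossible.

Next take $n=(\lambda-\mu)^{-1}(0,1)H(\mu)^{-1}N$. For this row $k_1(\mu)=\chi(\mu)$ and $k_2=(\lambda-\mu)^{-1}+O(1)$. Again $\Delta=\Delta_0/(\lambda-\mu)$, and positivity gives $\Delta_0>0$. By (4.5) and Lemma 2.4, with all values taken at $\mu$,

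$$\Delta_0=\frac{|\chi|^2}{\zeta'W_{41}}+\mu\zeta'W_{41}=\mu\zeta'W_{41}\Big(1-\Big|\frac{b\chi}{\zeta'}\Big|^2\Big).$$

Since $\mu W_{41}(\mu)>0$, we get $|b\chi|<\zeta'$.

Finally, $t$ enters RH problem 4.1 only through the finitely many unimodular numbers $e^{itg(v)}$. The closure of their joint range is compact. The jump relations and their symmetry persist on this closure, so the arguments above apply at each of its points. The solution is unique, and it depends continuously on these numbers by (4.2)–(4.3). This gives the uniform bounds. ∎

### 4.2. The local models near $\alpha$, $\beta$ and $\mu$

For each $v\in\mathcal V$ we construct a factorization

$$G_v\,Fe^{ih_v\sigma_3}=P\,\mathcal L_v\tag{4.6}$$

in a small disc $\mathbb D_v$ of the local coordinate. Here $G_v$ is holomorphic with determinant 1, $\mathcal L_v$ does not depend on $\tau$, and $H_v=N\mathcal L_v^{-1}$ is holomorphic.

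**Near $v\ne\mu$.** Define a coordinate by $\zeta_v^3=-\frac94(g-g(v))^2$, and put $z=\tau^{2/3}\zeta_v$. In the $\zeta_v$-plane the three corners are the three sectors of Appendix A. The vectors $u^{(k)}$ attached to these corners are holomorphic at $v$. Two of them are the two eigenvectors of one matrix $U_j$, and the third is an eigenvector of the other. They are pairwise independent by (1.4) and (2.2).

We can therefore choose nonvanishing holomorphic functions $\ell_k$ with $\ell_j\ell_k[\psi_j,\psi_k]=[u^{(j)},u^{(k)}]$ for all three pairs. A vector is determined by its Wronskians with a basis. So there is a holomorphic $G$ with $\det G=1$ and $Gu^{(k)}=\ell_k\psi_k(z)$ for all $k$.

Replace each $\psi_k$ in $GF$ by its leading term $\psi_k^0$. This gives $GF=P^{Ai}F^0$, where $F^0$ has the edge jumps of $F$ and no jumps on the rays. Then (4.6) holds with

$$G_v=\tau^{\sigma_3/6}G,\qquad P=\tau^{\sigma_3/6}P^{Ai}(z)\,\tau^{-\sigma_3/6},\qquad \mathcal L_v=\tau^{\sigma_3/6}F^0e^{ih_v\sigma_3}.$$

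The powers of $\tau$ and the $\tau$-dependent exponentials cancel in $\mathcal L_v$, and $\mathcal L_v=O(|\lambda-v|^{-1/4})$. Thus $H_v$ has no jumps and is $O(|\lambda-v|^{-1/2})$, so it is holomorphic.

**Near $\mu$.** Put $z=\tau^{1/2}\zeta$. We use the vectors $\psi_j$ of Appendix B with the $\lambda$-dependent parameters $\nu(\lambda)$ and $b(\lambda)$. Let

$$(\ell_1,\ell_2,\ell_3,\ell_4)=(W_{41},\ W_{21}/W_{41},\ W_{43},\ 1).$$

By (2.6), (2.7) and (B.1), $\ell_j\ell_k[\psi_j,\psi_k]=W_{jk}$ for $jk=41,21,43,23,42$. So there is a holomorphic $G$ with $\det G=1$ and $Gu_j=\ell_j\psi_j(z)$ for all four $j$. It satisfies
$$GFe^{iz^2\sigma_3/4}=P^{pc}(z)\,(z^{i\nu}\Lambda)^{\sigma_3}.$$
Hence (4.6) holds with $H_\mu=H$ and

$$G_\mu=\kappa^{-\sigma_3/2}G,\qquad P=\kappa^{-\sigma_3/2}P^{pc}(z)\,\kappa^{\sigma_3/2},\qquad\kappa=\begin{cases}t^{i\nu_0},&\mu>0,\\ t^{i\nu_0}\tau^{-1/2},&\mu<0.\end{cases}$$

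The last term of $h_\mu$ has removed $\tau^{i\nu_0}$ from $P$.

**Matching.** Let $P_\infty$ be the limit of $P$ as $\tau\to\infty$. It equals $I$, except at $v=\mu<0$, where (B.2) gives
$$P_\infty=I-\frac{ib_t}{\zeta}\,\sigma_+ .$$

If $\mu>0$, put $\mathcal D=I$. If $\mu<0$, apply Lemma 3.2 to $Y=H$ at the single point $\mu$, with $\sigma^{(1)}=-i(b_t/\zeta')(\mu)\,\sigma_+$. Then $K=-i(b_t\chi/\zeta')(\mu)$, and $|K|\le1-c$ by Lemma 4.2. So $\mathcal D$ exists and its residue is bounded uniformly in $t$.

In both cases $\mathcal DH_vP_\infty^{-1}$ is holomorphic in $\mathbb D_v$. We define $q_0=2i\lim\lambda(\mathcal DN)_{12}$. This is the value stated in (1.7) and (1.8). The two-sided bound after (1.8) follows from Lemma 4.2. Set

$$M^{app}=\begin{cases}\mathcal DH_vP_\infty^{-1}P\mathcal L_v&\text{in }\mathbb D_v,\\ \mathcal DN&\text{elsewhere},\end{cases}\qquad V=\mathcal DH_v\,P_\infty^{-1}P\,(\mathcal DH_v)^{-1}\ \text{ on }\partial\mathbb D_v .$$

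We need $V$ for all directions of $\tau$. For any real $\omega'$, define $V^{\omega'}$ by the same formula with the following choice of $P$. Use $P^{Ai}_{jk}$ on the arc where $e^{-2i\omega'/3}\zeta_v$ lies between the bisectors of sectors $j$ and $k$. Use $P^{pc}_{jk}$ on the arc where $e^{-i\omega'/2}\zeta$ does. For $|\omega'|<\pi/2$ this is the matrix $V$ belonging to rays of direction $\omega'$.

Fix $\epsilon\in(0,\pi/4)$ so small that all directions in $[\omega-2\epsilon,\omega+2\epsilon]$ are allowed in Section 3. Put

$$\mathcal S(\omega')=\big\{|\tau|\ge t^{1/2},\ \ |\arg\tau+\omega'|\le\tfrac\pi2-\epsilon\big\}.$$

Shrink $\mathbb D_\mu$ so that $|\operatorname{Im}\nu_0|\le1/20$ on it.

**Lemma 4.3.** *For large $t$, the following hold uniformly on the circles $\partial\mathbb D_v$.*

1. *$V^{\omega'}-I=O(t^{-1/5})$ for $\tau\in\mathcal S(\omega')$.*
2. *$V^{\omega'}-V^{\omega''}=O(e^{-c|\tau|})$ for $\tau\in\mathcal S(\omega')\cap\mathcal S(\omega'')$.*
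3. *$V^{\omega'-4\pi}(e^{4\pi i}\tau)=V^{\omega'}(\tau)$.*
4. *For fixed $t$, $V^{\omega'}\sim I+\sum_{n\ge1}V_n\tau^{-n/2}$ in $\mathcal S(\omega')$. The $V_n$ do not depend on $\omega'$, and are meromorphic in $\mathbb D_v$ with a pole only at $v$.*

*Proof.* For $\tau\in\mathcal S(\omega')$, the variable $z$ stays in a closed sector where (A.1) or (B.2) holds for the chosen $P_{jk}$. This gives 4.

On $\mathbb D_\mu$ we have $|t^{\pm i\nu_0}|\le t^{1/20}$. So $P_\infty^{-1}P-I$ is $O(t^{1/20}|\tau|^{-1/2})$ at $\mu>0$ and $O(t^{1/10}|\tau|^{-1})$ at $\mu<0$. At the other vertices it is $O(|\tau|^{-1})$. This gives 1.

Suppose the choices for $\omega'$ and $\omega''$ differ at some point. Then the two pairs $jk$ share a sector, and $z$ lies in that sector at an angle at least $\epsilon/2$ from its sides. There the two matrices differ by $O(e^{-c|\tau|})$, as noted in the appendices. Powers of $t\le|\tau|^2$ are absorbed by decreasing $c$. This gives 2.

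At $\mu$, the matrix $P$ depends on $\tau$ only through $\tau^{1/2}$. At the other vertices, property 3 follows from (A.2). ∎

### 4.3. The asymptotic solution

We now prove Theorem 1.1. Throughout, $t$ is large.

**Step 1: solvability in a sector of opening greater than $\pi$.** Take rays of direction $\omega'\in\{\omega-2\epsilon,\omega,\omega+2\epsilon\}$, and let $\tau\in\mathcal S(\omega')$. We seek $M=\mathcal EM^{app}$. Then $\mathcal E$ must have the jump $V^{\omega'}$ on the clockwise circles, and conjugates of the ray jumps outside the discs. It has no other jumps.

On the rays outside the discs,

$$\big|e^{\pm2i\tau(g-g(v))}\big|\le e^{-c|\tau|(1+|\lambda|^2)},\qquad \big|(t/\tau)^{\pm i\nu_0}\big|\le e^{C\ln|\tau|\,\ln(2+|\lambda|)},$$

and $\rho$ has polynomial growth. So these jumps are $I+O(e^{-c|\tau|(1+|\lambda|^2)})$. With Lemma 4.3(1), this is a small-norm problem. Its Neumann series converges uniformly and is holomorphic in $\tau$.

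Suppose $\tau$ lies in two of the three sectors. Rotating the rays multiplies $M$, on the swept wedges, by the continued ray jumps or their inverses. Within each $\Omega_j$ these factors commute. They are holomorphic by the choice of $\epsilon$, and they tend to $I$ at a Gaussian rate. By uniqueness, $Q(\tau)$ is the same for both directions. Hence $Q$ is holomorphic, and bounded uniformly in $t$, on

$$\mathcal S=\big\{|\tau|\ge t^{1/2},\ \ |\arg\tau+\omega|\le\tfrac\pi2+\epsilon\big\}.$$

At $\tau=t$, the matrix $M$ is uniformly bounded near $Z$. So the matrix $K$ for the data (3.3) is exponentially small, and Lemma 3.3 applies:

$$q(x,t)=Q(t)+q_Z.\tag{4.7}$$

Here $q_Z=0$ if $Z$ is empty, and $q_Z=O(e^{-2t|\operatorname{Im}g(\lambda_0)|})$ otherwise. If $\phi_1-\phi_2\in\pi\mathbb Z$, then $R$ is the square of a real polynomial of degree at most one, so $Z$ is empty.

**Step 2: a remainder estimate for all orders.** For any real $\omega'$, solve the small-norm problem with only the jumps $V^{\omega'}$ on the circles. Let $Q^{\omega'}(\tau)$ be $q_0$ plus $2i$ times the $(1,2)$ entry of the $1/\lambda$ coefficient of its solution. Small-norm solutions depend Lipschitz continuously on the jump. So by Lemma 4.3 the functions $Q^{\omega'}$ are uniformly bounded, and on common domains

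$$Q^{\omega'}-Q^{\omega''}=O(e^{-c|\tau|}),\qquad Q-Q^{\omega'}=O(e^{-c|\tau|}).\tag{4.8}$$

Put $y=\tau^{-1/2}$ and $y_0=t^{-1/4}$. By Lemma 4.3(3), the values $\omega'\in\frac\pi2\mathbb Z$ give eight functions $Q_1,\dots,Q_8$ on overlapping sectors that cover $0<|y|\le y_0$. Number them counterclockwise. Choose an outward radius $l_k$ in the overlap of sectors $k$ and $k+1$, and let $\tilde Q=Q_k$ between $l_{k-1}$ and $l_k$. Cauchy's formula gives

$$\tilde Q(y)=\frac1{2\pi i}\oint_{|s|=y_0}\frac{\tilde Q(s)\,ds}{s-y}+\frac1{2\pi i}\sum_k\int_{l_k}\frac{(Q_{k+1}-Q_k)(s)}{s-y}\,ds .$$

Given $|y|\le y_0/2$, choose the radii so that $|s-y|\ge c|s|$ on all contours. Insert

$$\frac1{s-y}=\sum_{n<L}\frac{y^n}{s^{n+1}}+\frac{y^L}{s^L(s-y)} .$$

The resulting coefficients $q_n$ do not depend on the radii, by Cauchy's theorem. For $L\ge1$ the remainder is at most

$$C|y|^L\Big(y_0^{-L}+\int_0^\infty e^{-c/s^2}s^{-L-1}ds\Big)\le C|y|^L\big(t^{L/4}+c^{-L/2}\,\Gamma(L/2)\big).$$

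Also $e^{-c|\tau|}\le(CL)^{L/2}|\tau|^{-L/2}$. With (4.8), we obtain a constant $C_0$ such that

$$\Big|Q(\tau)-\sum_{n<L}q_n\tau^{-n/2}\Big|\le C_0^L\big(t^{L/4}+L^{L/2}\big)|\tau|^{-L/2}\tag{4.9}$$

for all $L\ge1$ and all $\tau\in\mathcal S$ with $|\tau|\ge4t^{1/2}$.

**Step 3: the coefficients.** For fixed $t$, Lemma 4.3(4) and the Neumann series give $\mathcal E\sim\sum\mathcal E_n\tau^{-n/2}$ with $\mathcal E_0=I$. In particular, the $q_0$ of Step 2 is the one defined in Section 4.2. Write $\mathrm{pp}_v$ for the principal part at $v$. The relation $\mathcal E_+=\mathcal E_-V$ is solved order by order by the following formulas, the first two of which hold inside the discs:

$$T_n=\sum_{k=1}^n\mathcal E_{n-k}V_k,\qquad \mathcal E_n=\sum_{v\in\mathcal V}\mathrm{pp}_vT_n-T_n,\qquad q_n=2i\sum_{v\in\mathcal V}\operatorname*{Res}_{\lambda=v}\,(T_n)_{12}.\tag{4.10}$$

This recursion does not involve $\omega$. The time enters it only through the numbers $e^{itg(v)}$ and the Taylor series of $t^{\pm i\nu_0(\lambda)}$ at $\mu$. So $q_n$ is a polynomial in $\ln t$. Its coefficients are bounded continuous functions of $e^{itg(v)}$ and $t^{i\nu_0(\mu)}$.

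To bound the degree, say that a Laurent series at $\mu$ has *weight* $m$ if its coefficient of $(\lambda-\mu)^k$ has degree at most $m+k$ in $\ln t$, and vanishes for $k<-m$. At the other vertices, let the weight be a bound for the degree. Weights add under multiplication. The factors $t^{\pm i\nu_0}$ have weight 0, and $1/\zeta$ has weight 1.

If $\mu>0$, then $V_n$ has weight $n$. If $\mu<0$, the entries of the coefficient of $\tau^{-n/2}$ in $P$ have weights
$$\begin{pmatrix}n&n+1\\n-1&n\end{pmatrix}.$$
This pattern is preserved under multiplication by $I+\eta\sigma_+$ whenever $\eta$ has weight 1. The matrix $P_\infty$ has this form. The matrix $\mathcal DHP_\infty^{-1}$ is a holomorphic matrix free of $\ln t$ times a factor of this form. Since $V$ is the conjugate of $PP_\infty^{-1}$ by $\mathcal DHP_\infty^{-1}$, the coefficient $V_n$ has weight $n+1\le2n$. In both cases, induction in (4.10) shows that $T_n$ and $\mathcal E_n$ have weight $2n$. Hence $\deg q_n\le2n$.

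If $\mu<0$, only integer powers of $\tau$ occur in $V$. So the odd coefficients vanish and $T_2=V_2$. This has weight 3 at $\mu$ and is free of $\ln t$ at the other vertices, so $\deg q_2\le2$.

If $\mu>0$, then $V_1=0$ at $v\neq\mu$, and near $\mu$

$$V_1=\frac{H\Pi H^{-1}}\zeta=\frac{V_{1,-1}}{\lambda-\mu}+V_{1,0}+\cdots,\qquad\Pi=\begin{pmatrix}0&-ib_t\\ i\nu/b_t&0\end{pmatrix},\qquad\Pi^2=\nu I .$$

This gives $q_1$ in (1.7). The matrix $V_2$ contains no logarithm, because the $z^{-2}$ term of (B.2) is diagonal. The residue of $\mathcal E_1V_1$ is $-V_{1,0}V_{1,-1}$. The coefficient of $\ln t$ in $V_{1,0}$ is $-i\nu'H\sigma_3\Pi H^{-1}/\zeta'$. So the coefficient of $\ln t$ in $q_2$ is

$$2i\,\frac{i\nu\nu'\,(H\sigma_3H^{-1})_{12}}{\zeta'^2}=\frac{4\nu\nu'H_{11}H_{12}}{\zeta'^2}.$$

**Step 4: truncation.** Use (4.9) at $\tau=t$ with $2L$ terms. The remainder is $O(t^{-L/2})$, and the terms with $L\le n<2L$ are $O(t^{-L/2}\ln^{2L}t)$. With (4.7), this proves the first formula of (a) and completes (c).

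Next take $L=\lfloor ct\rfloor$ with $c\le(eC_0)^{-2}$. At $\tau=t$, the right side of (4.9) is at most $2e^{-L}$ for large $t$. Decreasing $c$ if necessary to absorb $q_Z$, we obtain (1.5).

**Step 5: summation.** For $|\arg s-\omega|<\epsilon$, define the holomorphic function

$$\mathcal B(s;t)=\frac1{2\pi i}\int_{\partial\mathcal S}e^{s\tau}Q(\tau)\,\frac{d\tau}\tau ,$$

where $\partial\mathcal S$ is oriented by increasing $\arg\tau$. By Hankel's formula, this transform sends $\tau^{-n/2}$ to $s^{n/2}/\Gamma(1+n/2)$.

Let $\arg s=\omega$. For large $L$, move the circular part of the contour to $|\tau|=L/|s|$. Then (4.9) gives

$$\Big|\mathcal B(s;t)-\sum_{n<L}\frac{q_ns^{n/2}}{\Gamma(1+n/2)}\Big|\le C(eC_0)^L\big(t^{L/4}+L^{L/2}\big)\Big(\frac{|s|}L\Big)^{L/2}.$$

For $|s|<(eC_0)^{-2}$ this tends to zero as $L\to\infty$. So the series in (b) converges there, and the contour integral is its analytic continuation.

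Finally, let $t\cos\omega>t^{1/2}$. Then the following double integral converges absolutely, and Fubini's theorem and Cauchy's formula in $\mathcal S$ give

$$t\int_0^{e^{i\omega}\infty}e^{-ts}\,\mathcal B(s;t)\,ds=\frac1{2\pi i}\int_{\partial\mathcal S}\frac{t\,Q(\tau)\,d\tau}{\tau(t-\tau)}=Q(t).$$

Together with (4.7), this is (1.6). Theorem 1.1 is proved. ∎

## Appendix A. Airy Function

For $k\in\mathbb Z/3\mathbb Z$, let $y_k(z)=\operatorname{Ai}(e^{-2\pi ik/3}z)$ and $\psi_k=(y_k,y_k')^T$. These vectors are pairwise independent, and $\psi_k$ decays in *sector $k$*, given by $|\arg z-2\pi k/3|<\pi/3$. Let $\psi_k^0$ be the leading term of its asymptotic expansion, which holds on closed subsectors of $|\arg z-2\pi k/3|<\pi$ [21, §9.7].

On the open sector formed by two adjacent sectors $j$ and $k$, put
$$P^{Ai}_{jk}=(\psi_j,\psi_k)(\psi_j^0,\psi_k^0)^{-1}.$$
This matrix has determinant 1. On closed subsectors,

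$$P^{Ai}_{jk}(z)\sim z^{-\sigma_3/4}\Big(I+\sum_{n\ge1}\mathsf A_nz^{-3n/2}\Big)z^{\sigma_3/4},\tag{A.1}$$

where $\mathsf A_n$ is diagonal for even $n$ and off-diagonal for odd $n$. The right side contains only integer powers of $z$ and does not depend on $j,k$.

Two of these matrices are defined in sector $k$. Both send $\psi_k^0$ to $\psi_k$, and their images of the growing leading term differ by a constant multiple of $\psi_k$. So they differ by $O(e^{-c|z|^{3/2}})$ on closed subsectors.

With $\varpi=e^{2\pi i/3}$, the identity $y_{k+1}(\varpi z)=y_k(z)$ gives

$$P^{Ai}_{j+1,k+1}(\varpi z)=\operatorname{diag}(1,\varpi)^{-1}\,P^{Ai}_{jk}(z)\,\operatorname{diag}(1,\varpi).\tag{A.2}$$

## Appendix B. Parabolic Cylinder Function

For $\nu\in\mathbb C$ and $b\ne0$, consider

$$\frac{d\psi}{dz}=\begin{pmatrix}-iz/2&b\\ \nu/b&iz/2\end{pmatrix}\psi .$$

Here *sector $j$* is the $j$-th quadrant, with $|\arg z|<\pi$. Let $\psi_j$ be the solution that decays in sector $j$, normalized there by

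$$\psi_{2},\psi_4\sim z^{i\nu}e^{-iz^2/4}\binom10,\qquad \psi_{1},\psi_3\sim z^{-i\nu}e^{iz^2/4}\binom01 .$$

These solutions are entire in $z$ and holomorphic in $(\nu,b)$. Their expansions hold on closed sectors at an angle less than $3\pi/4$ from the bisector of sector $j$, locally uniformly in the parameters [21, §12.9].

The first components of $\psi_4$ and $\psi_2$ are $e^{\pi\nu/4}D_{i\nu}(e^{i\pi/4}z)$ and $e^{-3\pi\nu/4}D_{i\nu}(-e^{i\pi/4}z)$. The Wronskian of $D_a(s)$ and $D_a(-s)$ is $\sqrt{2\pi}/\Gamma(-a)$ [21, §12.2]. Together with the normalizations, this gives

$$\begin{gathered}[\psi_4,\psi_1]=[\psi_2,\psi_1]=[\psi_4,\psi_3]=1,\qquad[\psi_2,\psi_3]=e^{-2\pi\nu},\\ [\psi_4,\psi_2]=\frac{\sqrt{2\pi}\,e^{i\pi/4-\pi\nu/2}}{b\,\Gamma(-i\nu)}.\end{gathered}\tag{B.1}$$

For $j$ even and $k$ odd, put
$$P^{pc}_{jk}=\big(\psi_j\,z^{-i\nu}e^{iz^2/4},\ \psi_k\,z^{i\nu}e^{-iz^2/4}\big)$$
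on the open half-plane formed by sectors $j$ and $k$. In each column the power of $z$ is continued from that column's own sector. On closed subsectors,

$$P^{pc}_{jk}(z)\sim I+\frac1z\begin{pmatrix}0&-ib\\ i\nu/b&0\end{pmatrix}+\sum_{n\ge2}\frac{\mathsf P_n}{z^n}.\tag{B.2}$$

The coefficients do not depend on $j,k$. They are diagonal for even $n$ and off-diagonal for odd $n$. As in Appendix A, the two matrices defined in a given sector differ by $O(e^{-c|z|^2})$ on its closed subsectors.
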